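\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\def\L{{\mathcal L}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\oa{{\overline\alpha}}
\def\ua{{\underline\alpha}}

\begin{document}

\title[Uniform random covering sets in tori]
{Dimension and hitting probabilities of uniform random covering sets in tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure Hausdorff dimension of the uniform random covering set in the $d$-dimensional torus for every sequence of radii tending to zero. We also characterise the sequences for which this set is the whole torus, and those for which it is countable. For the critical radii $cn^{-1/d}$, the dimension is given by the root of an explicit equation, and we compute the dimension of the intersection with any fixed analytic set.
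\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Given a sequence of points $(x_n)_{n\in\N}$ in a metric space and radii $r_n\to0$, there are two standard ways of saying that a point $y$ is approximated by the sequence at speed $r_n$. In asymptotic approximation, $x_n$ lies within $r_n$ of $y$ for infinitely many $n$. In uniform approximation, modelled on Dirichlet's theorem, one of $x_1,\dots,x_n$ lies within $r_n$ of $y$ for \emph{every} large $n$. The first notion leads to a limsup set, and the second to the liminf set
\begin{equation}\label{defU}
U=\bigcup_{m=1}^\infty\bigcap_{n=m}^\infty\bigcup_{k=1}^n
\{y\mid\operatorname{dist}(y,x_k)<r_n\}.
\end{equation}
For uniform approximation by $\beta$-expansions and by irrational rotations, see \cite{BL,KL}.

When the points are independent and uniformly distributed in the torus $\T^d$, the limsup set is well understood. Dvoretzky's question \cite{Dv} of when it is the whole space was answered by Shepp \cite{Sh} for $d=1$ and, recently, by Zhou \cite{Zh} for Euclidean balls in higher dimensions. Its Hausdorff dimension was found in \cite{Du,FW}. Its intersections with a fixed analytic set were studied by Li, Shieh and Xiao \cite{LSX} and, in metric spaces, by J\"arvenp\"a\"a, J\"arvenp\"a\"a, Koivusalo, Li, Suomala and Xiao \cite{JJKLSX}.

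For the same random points, the set \eqref{defU} is called the \emph{uniform random covering set}. It was introduced by Koivusalo, Liao and Persson \cite{KLP} in the circle. They studied its Lebesgue measure and gave sufficient conditions for it to be the whole circle and for it to be countable. The interesting radii for the dimension are $r_n=c/n$, and for these they obtained upper and lower bounds which do not coincide. Karagulyan \cite{Ka} gave further conditions for covering. Hu, Li and Wang \cite{HLW} extended the results of \cite{KLP} to metric spaces and to $\T^d$, again with bounds for the dimension. To our knowledge, the following three questions have remained open for general radii in every dimension, and the first one even for $r_n=1/n$ in the circle. What is the Hausdorff dimension of $U$? When is $U$ the whole torus? When is $U$ countable?

\subsection{Overview of results and methods}
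We answer all three questions. There is no loss in assuming that the radii decrease. Let $v_n$ be the volume of a ball of radius $r_n$.

In Section~\ref{dimension}, we express $\dimh U$ in terms of the solution of a linear recursion with coefficients depending on $v_n$ (Theorem~\ref{main}). If $nv_n\to a\in\,]0,\infty[$, the formula becomes $\dimh U=d\,s(a)$, where $s(a)\in\,]0,1[$ solves
\begin{equation}\label{root}
a\int_0^1x^{s-1}e^{-a(1-x)}\,dx=1
\end{equation}
(Theorem~\ref{critical}). Thus, in the circle, the radii $c/n$ give the dimension $s(2c)$, which is positive for every $c>0$.

The plan of the proof is taken from \cite{JJKLSX}. One first decides, by moment estimates and a zero-one law, which fixed sets are hit (Theorem~\ref{hitting}). Applying the answer to an independent fractal percolation set then gives the dimension of intersections (Theorem~\ref{intersection}). This co-dimension argument goes back to \cite{Haw,KPX,Ly}.

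The moment estimates of \cite{JJKLSX} do not apply to $U$, because a single point $x_k$ may serve $y$ over an arbitrarily long range of scales. The bounds in \cite{KLP} group the times into geometric blocks. We avoid such grouping by means of two inequalities, which hold for all radii and lose only constant factors. The first controls the effect of enlarging the balls (Lemma~\ref{comparison}). The second bounds the correlation of two points by asking which of them is approached first (Lemma~\ref{twopoint}).

In Section~\ref{extremes}, we show that $U=\T^d$ almost surely if and only if $nv_n\to\infty$ and $\sum_n(nv_n)^de^{-nv_n}<\infty$ (Theorem~\ref{cover}). Here we combine a local second moment estimate with Baire's theorem, as is done for limsup sets in \cite{JJKLSX,KPX}. Finally, $U$ is almost surely countable if and only if $\sum_nv_n<\infty$ (Theorem~\ref{countable}).

\section{Dimension of uniform covering sets}\label{dimension}

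\subsection{Notations and definitions}
Fix a norm on $\R^d$, let $\kappa$ be the volume of its unit ball, and let $\rho$ be the induced metric on $\T^d=\R^d/\mathbb Z^d$. We write $B(y,r)$ for closed balls, $\L$ for the Lebesgue measure, and $\dimh$ and $\dimp$ for the Hausdorff and packing dimensions, with $\dimh\emptyset=0$. Fix $R>0$ such that the projection $\R^d\to\T^d$ is injective on balls of radius $4R$.

Let $x_1,x_2,\dots$ be independent with law $\L$, and let $(r_n)_{n\in\N}$ be positive numbers tending to zero. Put
\[
D_n(y)=\min_{1\le k\le n}\rho(y,x_k).
\]
Then $U=\{y\mid D_n(y)<r_n\text{ for all large }n\}$. We also use the sets
\[
U_m^*=\{y\mid D_n(y)\le r_n\text{ for all }n\ge m\}\quad\text{and}\quad
U^*=\bigcup_{m=1}^\infty U_m^*\supset U.
\]
Each $U_m^*$ is compact. Since $D_n(y)$ is non-increasing in $n$, neither $U$ nor $U^*$ changes when $r_n$ is replaced by $\min\{R,r_1,\dots,r_n\}$. \emph{We make this replacement once and for all}, so that $R\ge r_1\ge r_2\ge\cdots$, and set
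\[
v_n=\L(B(0,r_n))=\kappa r_n^d\le\tfrac14.
\]

A permutation of $x_1,\dots,x_k$ does not affect $D_n$ for $n\ge k$. By the Hewitt--Savage zero-one law, an event which is determined by $(D_n)_{n\ge k}$ for every $k$ has probability $0$ or $1$. We will also use Harris's inequality \cite{Har}: two events which are both decreasing in the same independent real random variables are non-negatively correlated.

Let $V_1,V_2,\dots$ be independent and uniform on $[0,1]$. For numbers $w_1,\dots,w_n\in\,]0,1]$, define
\[
Q(w_1,\dots,w_n)=\P\Bigl(\min_{k\le j}V_k\le w_j\text{ for }j=1,\dots,n\Bigr).
\]
If $w_j=\L(B(0,s_j))$, this is the probability that $D_j(y)\le s_j$ for all $j\le n$, whatever the point $y$. Set $p_0=1$ and $p_n=Q(v_1,\dots,v_n)$. For $0<r\le r_1$, let
\[
\pi(r)=\P\bigl(D_n(0)\le\max\{r_n,r\}\text{ for all }n\in\N\bigr).
\]
If $N$ is the least index with $r_N\le r$, then
\begin{equation}\label{piQ}
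\pi(r)=Q(v_1,\dots,v_{N-1},\kappa r^d).
\end{equation}
The function $\pi$ is non-decreasing, $\pi(r_n)=p_n$ and $\pi(r)\ge\kappa r^d$. Hence the exponents
\[
\ua=\liminf_{r\to0}\frac{\log\pi(r)}{\log r}\quad\text{and}\quad
\oa=\limsup_{r\to0}\frac{\log\pi(r)}{\log r}
\]
satisfy $0\le\ua\le\oa\le d$.

\subsection{The dimension formula and the basic estimates}
Our first main result is the following.

\begin{theorem}\label{main}
The numbers $p_n$ are determined by $p_0=1$ and
\begin{equation}\label{recursion}
p_n=v_n\sum_{k=0}^{n-1}p_k(1-v_n)^{n-1-k}.
\end{equation}
Almost surely,
\[
\dimh U=d\Bigl(1-\limsup_{n\to\infty}\frac{\log p_n}{\log v_n}\Bigr).
\]
\end{theorem}

The theorem will follow from the next lemma and from Theorem~\ref{intersection} applied with $F=\T^d$.

\begin{lemma}\label{exponent}
The recursion \eqref{recursion} holds, and $\oa=d\gamma$, where
\[
\gamma=\limsup_{n\to\infty}\frac{\log p_n}{\log v_n}.
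\]
\end{lemma}

\begin{proof}
Let $w_1\ge\dots\ge w_n$. In the event defining $Q(w_1,\dots,w_n)$, some $V_j$ with $j\le n$ is at most $w_n$. Let $k+1$ be the \emph{last} such index. The conditions for $j>k$ then hold automatically, and those for $j\le k$ depend only on $V_1,\dots,V_k$. Therefore,
\begin{equation}\label{generalrec}
Q(w_1,\dots,w_n)=w_n\sum_{k=0}^{n-1}Q(w_1,\dots,w_k)(1-w_n)^{n-1-k},
\end{equation}
where $Q$ of the empty sequence is $1$. This gives \eqref{recursion}.

Since $\pi(r_n)=p_n$, we have $\oa\ge d\gamma$. For the converse, we may assume that $\gamma<1$. Take $r<r_1$, put $u=\kappa r^d$ and let $N$ be as in \eqref{piQ}, so that $v_N\le u<v_{N-1}$. By \eqref{generalrec},
\[
\pi(r)=u\sum_{k=0}^{N-1}p_k(1-u)^{N-1-k}.
\]
If $Nu>1$, then $\pi(r)\ge p_{N-1}(1-(1-u)^N)\ge p_{N-1}/2$. If $Nu\le1$, then $(1-u)^N\ge\frac14$, and thus
\[
\pi(r)\ge\frac u4\sum_{k=0}^{N-1}p_k\ge\frac{u\,p_N}{4v_N}.
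\]
Let $\gamma<\gamma'<1$. For small $r$, we have $p_{N-1}\ge v_{N-1}^{\gamma'}\ge u^{\gamma'}$ and $up_N/v_N\ge uv_N^{\gamma'-1}\ge u^{\gamma'}$. In both cases $\pi(r)\ge u^{\gamma'}/4$, whence $\oa\le d\gamma'$.
\end{proof}

The dimension depends on the constant factor in the radii, so the usual doubling of balls in a covering argument would give a wrong exponent. The next lemma measures the effect of a perturbation precisely. Its proof uses differentiation in the manner of Russo's formula \cite{Ru}.

\begin{lemma}\label{comparison}
Let $1>w_1\ge\dots\ge w_N=u>0$. Let $\varphi\colon[0,1]\to[0,1]$ be non-decreasing and Lipschitz, with $\varphi(0)=0$ and $\varphi(t)\ge t$ for all $t$. Then
\[
Q(\varphi(w_1),\dots,\varphi(w_N))\le Q(w_1,\dots,w_N)
\exp\Bigl(\int_0^1\frac{(\varphi'(t)-1)_+}{\max\{t,u\}}\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, let $V_1,\dots,V_N$ be independent under $\P_\theta$, with distribution function $\varphi_\theta(t)=(1-\theta)t+\theta\varphi(t)$. Let $A$ be the event that $\min_{k\le j}V_k\le w_j$ for all $j\le N$. The two values of $Q$ in the statement are $\P_1(A)$ and $\P_0(A)$.

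Denote by $a_k(t)$ the $\P_\theta$-probability of $A$ when $V_k$ is set equal to $t$. Since $\int_0^1(\varphi'-1)\,dt=0$, the product rule gives
\begin{equation}\label{russo}
\frac d{d\theta}\P_\theta(A)=\int_0^1\sum_{k=1}^N
\bigl(a_k(t)-a_k(1)\bigr)(\varphi'(t)-1)\,dt.
\end{equation}
Here $a_k(t)-a_k(1)$ is the probability that $A$ holds for $V_k=t$ but fails for $V_k=1$.

Suppose that the other variables are such that this happens, and put $\bar t=\max\{t,u\}$. For every $j$, the inequalities $t\le w_j$ and $\bar t\le w_j$ are equivalent. Consequently, $A$ holds for every value $V_k\le\bar t$. Moreover, there is no $i<k$ with $V_i\le\bar t$, since otherwise $V_k$ would not be needed. By independence,
\[
\varphi_\theta(\bar t)\bigl(a_k(t)-a_k(1)\bigr)\le
\P_\theta\bigl(A\cap\{k\text{ is the first index with }V_k\le\bar t\}\bigr).
\]
The events on the right are disjoint, and $\varphi_\theta(\bar t)\ge\bar t$. Hence the sum in \eqref{russo} lies between $0$ and $\P_\theta(A)/\bar t$. Dividing \eqref{russo} by $\P_\theta(A)$ and integrating over $\theta$ completes the proof.
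\end{proof}

\begin{lemma}\label{ball}
\emph{a)} There is a constant $C$, depending only on $d$, such that for all $m\in\N$, $y\in\T^d$ and $0<r\le r_1$,
\[
\P(U_m^*\cap B(y,r)\ne\emptyset)\le Cv_m^{-1}\pi(r).
\]
\emph{b)} Let $0<\eta<1$, and let $\oa_\eta$ be the upper exponent of the radii $(1-\eta)r_n$. Then $\oa_\eta\le\oa+d\bigl((1-\eta)^{-d}-1\bigr)$.
\end{lemma}

\begin{proof}
a) If $U_m^*$ meets $B(y,r)$, then the event
\[
G_m=\{D_n(y)\le r_n+r\text{ for all }n\ge m\}
\]
occurs. Since $G_m\cap\{\rho(y,x_1)\le r_m\}\subset G_1$, Harris's inequality gives $\P(G_m)\le\P(G_1)/v_m$.

Let $N$ be as in \eqref{piQ}, $u=\kappa r^d$ and $w_n=\max\{v_n,u\}$ for $n\le N$. Define
\[
\varphi(t)=\min\bigl\{1,\bigl(t^{1/d}+\min\{t,u\}^{1/d}\bigr)^d\bigr\}.
\]
Then $\L(B(y,r_n+r))\le\varphi(w_n)$, so $\P(G_1)\le Q(\varphi(w_1),\dots,\varphi(w_N))$. For almost every $t$, we have $\varphi'(t)-1\le2^d$ if $t<u$, and
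\[
\varphi'(t)-1\le\bigl(1+(u/t)^{1/d}\bigr)^{d-1}-1\le2^{d-1}(u/t)^{1/d}
\]
if $t>u$. The integral in Lemma~\ref{comparison} is thus at most $2^d+d2^{d-1}$, and $Q(w_1,\dots,w_N)=\pi(r)$.

b) Put $K=(1-\eta)^{-d}$, and let $\pi_\eta$ be the function $\pi$ of the smaller radii. Apply Lemma~\ref{comparison} to the numbers $w_n/K$ and the function $\min\{1,Kt\}$. This gives
\[
\pi(r)\le(eK/u)^{K-1}\pi_\eta((1-\eta)r),
\]
and the claim follows by taking logarithms.
\end{proof}

We turn to the second moment. For $T\in\N$, let
\[
S_T=\{y\mid D_n(y)\le r_n\text{ for }n=1,\dots,T\}.
\]
These compact sets decrease to $U_1^*$, and $\P(y\in S_T)=p_T$. The next proof contains a simple instance of the disjoint occurrence principle of van den Berg and Kesten \cite{BK}, which we verify directly.

\begin{lemma}\label{twopoint}
Let $y\ne y'$ and $r=\min\{r_1,\rho(y,y')/3\}$. For all $T\in\N$,
\[
\P(y,y'\in S_T)\le\frac{2p_T^2}{\pi(r)}.
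\]
\end{lemma}

\begin{proof}
If $r<r_T$, then $\pi(r)\le p_T$ and the claim is trivial. Otherwise, let $N\le T$ be the least index with $r_N\le r$, and put
\[
q=\P\bigl(D_n(y)\le r_n\text{ for }N\le n\le T\bigr).
\]
This event and the event that $D_n(y)\le\max\{r_n,r\}$ for all $n$ together imply $y\in S_T$. By Harris's inequality, $p_T\ge q\pi(r)$. It is therefore enough to show that $\P(y,y'\in S_T)\le2p_Tq$.

The balls $B=B(y,r)$ and $B'=B(y',r)$ are disjoint. Let $\sigma$ and $\sigma'$ be the first indices $k$ with $x_k\in B$ and $x_k\in B'$, respectively. If $y,y'\in S_T$, then $\sigma,\sigma'\le N$ and $\sigma\ne\sigma'$. By symmetry, it suffices to prove that
\begin{equation}\label{ordered}
\P(y,y'\in S_T\text{ and }\sigma<\sigma')\le p_Tq.
\end{equation}

Let $f$ be the indicator of the event that, for every $n\le T$, one of the points $x_1,\dots,x_n$ lies in $B(y,r_n)\setminus B'$. Let $g$ be the indicator of the event that $D_n(y')\le r_n$ for $N\le n\le T$. Then $\E f\le p_T$ and $\E g=q$. On the event in \eqref{ordered}, clearly $g=1$. Also $f=1$, for the following reasons. If $n<\sigma$, none of $x_1,\dots,x_n$ is in $B'$. If $\sigma\le n<N$, then $x_\sigma\in B\subset B(y,r_n)\setminus B'$. If $n\ge N$, then $B(y,r_n)$ does not meet $B'$.

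It remains to check that $\E(fg)\le\E f\,\E g$. As a function of a single variable $x_k$, we may write $f=f_0+a$ and $g=g_0+b$. Here $f_0$ and $g_0$ are constants, $a,b\ge0$, the function $a$ vanishes on $B'$, and $b$ vanishes outside $B'$. Since $ab=0$,
\[
\int fg\,dx_k\le\int f\,dx_k\int g\,dx_k.
\]
The functions $\int f\,dx_k$ and $\int g\,dx_k$ have the same form in each of the remaining variables. Integrating $x_1,\dots,x_T$ one at a time gives the claim.
\end{proof}

\subsection{Hitting probabilities and intersections}

\begin{theorem}\label{hitting}
Let $F\subset\T^d$ be analytic. Almost surely,
\begin{align}
U\cap F&=\emptyset\quad\text{if }\dimp F<\oa\text{ or }\dimh F<\ua,\label{miss}\\
U\cap F&\ne\emptyset\quad\text{if }\dimh F>\oa.\label{hit}
\end{align}
\end{theorem}

\begin{proof}
We begin with a statement which includes \eqref{miss}. Let $t\ge0$, and suppose that
\begin{equation}\label{tcondition}
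t>\min\{\dimp F-\oa,\ \dimh F-\ua\}.
\end{equation}
We claim that, almost surely, $U^*\cap F$ has zero $t$-dimensional Hausdorff measure. For $t=0$, this means that it is empty.

Call a set $G$ \emph{small} if, for every $j\in\N$, it has a countable cover by balls $B(y_i,s_i)$ with $s_i\le\min\{r_1,1/j\}$ and $\sum_is_i^t\pi(s_i)\le2^{-j}$. Let $W_j$ be the sum of $s_i^t$ over those balls of the $j$th cover which meet $U_m^*$. By Lemma~\ref{ball}.a), $\E W_j\le Cv_m^{-1}2^{-j}$, so $W_j\to0$ almost surely. Since $m$ is arbitrary, the claim holds for small sets, and hence for their countable unions.

If $t+\ua>\dimh F$, then $F$ is small by the definitions of $\ua$ and $\dimh$. If $t+\oa>\dimp F$, choose $\gamma>\dimp F$ and $\beta<\oa$ with $t+\beta>\gamma$. By \cite[Proposition 3.8]{Fa}, $F$ is a countable union of sets of upper box dimension less than $\gamma$. Each of these can be covered by $s^{-\gamma}$ balls of radius $s$ for all small $s$, and $\pi(s)\le s^\beta$ for arbitrarily small $s$. So each of them is small, and the claim is proved.

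Next we prove \eqref{hit} with $U^*$ in place of $U$. Choose $\beta$ with $\oa<\beta<\dimh F$. By Frostman's lemma for analytic sets \cite{Ca}, there is a probability measure $\nu$ on a compact set $K\subset F$ such that
\[
I=\iint\rho(y,y')^{-\beta}\,d\nu(y)\,d\nu(y')<\infty.
\]
There is $c>0$ with $\pi(r)\ge cr^\beta$ for all $r\le r_1$. Therefore, Lemma~\ref{twopoint} gives
\[
\E\nu(S_T)=p_T\quad\text{and}\quad\E\bigl(\nu(S_T)^2\bigr)\le C'Ip_T^2,
\]
where $C'$ is independent of $T$. By the Cauchy--Schwarz inequality, $S_T$ meets $K$ with probability at least $(C'I)^{-1}$. By compactness, the same is true of $U_1^*$. The event that $U_m^*$ meets $K$ is closed in $(\T^d)^\N$. Hence $\{U^*\cap K\ne\emptyset\}$ is a Borel event, and it has probability $1$ by the zero-one law.

Finally, the set $U^*$ of the radii $(1-\eta)r_n$ is contained in $U$. By Lemma~\ref{ball}.b), $\oa_\eta<\dimh F$ for small $\eta$, which proves \eqref{hit}.
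\end{proof}

To pass from hitting to dimension, we use fractal percolation. The following lemma is due to Hawkes \cite{Haw} and Lyons \cite{Ly}. For this formulation, see \cite[Lemma 2.3]{JJKLSX}.

\begin{lemma}\label{percolation}
For every $s>0$, there is a random compact set $A\subset\T^d$, which is a decreasing intersection of random finite unions of closed dyadic cubes, with the following properties. Let $G\subset\T^d$ be analytic. If $\dimh G<s$, then $A\cap G=\emptyset$ almost surely. If $\dimh G>s$, then the essential supremum of $\dimh(A\cap G)$ is $\dimh G-s$.
\end{lemma}

\begin{theorem}\label{intersection}
Let $F\subset\T^d$ be analytic. Almost surely,
\[
\dimh F-\oa\le\dimh(U\cap F)\le
\max\bigl\{0,\min\{\dimp F-\oa,\ \dimh F-\ua\}\bigr\}.
\]
Moreover, $\dimp U\le d-\ua$ almost surely.
\end{theorem}

\begin{proof}
The upper bound for $\dimh(U\cap F)$ is the claim following \eqref{tcondition}.

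For the packing dimension, cover $\T^d$ by $O(2^{kd})$ balls of radius $2^{-k}$, and let $\beta<\ua$. By Lemma~\ref{ball}.a), the expected number of these balls which meet $U_m^*$ is $O(2^{k(d-\beta)})$. By Markov's inequality and the Borel--Cantelli lemma, the upper box dimension of $U_m^*$ is almost surely at most $d-\beta$. Thus $\dimp U\le d-\ua$.

By Lemma~\ref{ball}.b), it suffices to prove the lower bound for $U^*$. Let $0<s<\dimh F-\oa$, and choose a compact set $K\subset F$ with $\dimh K>\oa+s$. Let $A$ be as in Lemma~\ref{percolation}, independent of the points $x_n$. With positive probability, $\dimh(A\cap K)>\oa$. For every such realisation of $A$, Theorem~\ref{hitting} shows that $U^*\cap K\cap A\ne\emptyset$ almost surely. This event is jointly measurable by compactness. By Fubini's theorem, for almost every sequence $(x_n)$, the $\sigma$-compact set $U^*\cap K$ meets $A$ with positive probability. Lemma~\ref{percolation} now gives $\dimh(U^*\cap K)\ge s$. Let $s$ increase to $\dimh F-\oa$ along a sequence.
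\end{proof}

Taking $F=\T^d$ gives $\dimh U=d-\oa$ almost surely. Together with Lemma~\ref{exponent}, this proves Theorem~\ref{main}.

\subsection{The critical radii}
For $a>0$, the left side of \eqref{root} is continuous and strictly decreasing in $s\in\,]0,1]$. It tends to infinity as $s\to0$ and equals $1-e^{-a}$ at $s=1$. So \eqref{root} has exactly one solution $s(a)\in\,]0,1[$.

\begin{theorem}\label{critical}
Suppose that $nv_n\to a\in\,]0,\infty[$, and put $\alpha=d(1-s(a))$. Almost surely,
\[
\dimh U=\dimp U=d\,s(a).
\]
If $F\subset\T^d$ is analytic, then almost surely
\[
\dimh(U\cap F)=\max\{0,\dimh F-\alpha\},
\]
and $U\cap F=\emptyset$ if $\dimh F<\alpha$.
\end{theorem}

\begin{proof}
By Theorems~\ref{hitting} and \ref{intersection}, it is enough to show that $\ua=\oa=\alpha$. Put $\lambda=1-s(a)$, fix $0<\beta<1$ and let $b_k=(k+1)^{-\beta}$. Viewing the sum below as the integral of a step function which is bounded by a multiple of $x^{-\beta}$, we obtain
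\[
\frac{v_n}{b_n}\sum_{k=0}^{n-1}b_k(1-v_n)^{n-1-k}\longrightarrow
a\int_0^1x^{-\beta}e^{-a(1-x)}\,dx.
\]
If $\beta<\lambda$, the limit is less than $1$, so the left side is at most $1$ for all $n\ge n_0$, say. Choose $C$ with $p_k\le Cb_k$ for $k<n_0$. The coefficients in \eqref{recursion} are positive, and induction gives $p_n\le Cb_n$ for all $n$. If $\beta>\lambda$, the same argument gives $p_n\ge cb_n$ with some $c>0$.

Hence $\log p_n/\log n\to-\lambda$, that is, $\log\pi(r_n)/\log r_n\to d\lambda$. Since $\pi$ is monotone and $\log r_{n+1}/\log r_n\to1$, the same limit holds along all $r\to0$.
\end{proof}

\begin{remark}
a) The radii $r_n=cn^{-1/d}$ correspond to $a=\kappa c^d$. In the circle, numerical solution of \eqref{root} gives $\dimh U\approx0.550$ for $r_n=1/(2n)$ and $\dimh U\approx0.775$ for $r_n=1/n$.

b) Bounding the exponential in \eqref{root} by $e^{-a}$ and by $1$ gives $ae^{-a}\le s(a)\le a$. The inequality $x^{-\lambda}\ge1+\lambda(1-x)$ gives
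\[
(1-s(a))\bigl(1-(1+a)e^{-a}\bigr)\le ae^{-a}.
\]
Since $U$ increases with the radii, it follows that $\dimh U=0$ if $nv_n\to0$, and $\dimh U=d$ if $nv_n\to\infty$.

c) The decay of $p_n$ for $v_n\sim a/n$ is a persistence problem for records. Ben-Naim and Krapivsky \cite{BNK} derived equation \eqref{root} for its exponent by a scaling analysis. That work concerns a single sequence of real random variables and does not consider the set $U$.
\end{remark}

\section{Covering and countability}\label{extremes}

\subsection{Covering the whole torus}
The following theorem is the counterpart of Shepp's criterion for uniform covering.

\begin{theorem}\label{cover}
If
\begin{equation}\label{criterion}
nv_n\to\infty\quad\text{and}\quad\sum_{n=1}^\infty(nv_n)^de^{-nv_n}<\infty,
\end{equation}
then $U=\T^d$ almost surely. Otherwise, $U$ is almost surely meagre, and in particular $U\ne\T^d$.
\end{theorem}

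For $nv_n=\log n+\beta\log\log n$, condition \eqref{criterion} means that $\beta>d+1$. This threshold is known for the largest hole among the first $n$ points, by the work of Devroye \cite{Dev} and Deheuvels \cite{Deh} for $d=1$ and of Janson \cite{Ja} in general. Theorem~\ref{cover} requires no regularity of the radii. For a single point, a criterion of this generality is due to Klass \cite{Kl}. The first half of the proof uses a device of Barndorff-Nielsen \cite{BN}.

\begin{proof}[Proof of Theorem~\ref{cover}]
Put
\[
t_n=nv_n,\qquad\delta_n=r_n/t_n\qquad\text{and}\q\,h_n=t_n^de^{-t_n}/v_n.
\]
Note that $\delta_n^{-d}=\kappa t_n^d/v_n$, and that the series in \eqref{criterion} is $\sum_nv_nh_n$.

Assume first \eqref{criterion}. Let $H_n$ be the event that $D_n(y)\ge r_n$ for some $y$. For $t_n>1$, take a $\delta_n$-dense subset of $\T^d$ with $O(\delta_n^{-d})$ points. On $H_n$, one of these points $z$ satisfies $D_n(z)\ge r_n-\delta_n$. For a fixed $z$, this has probability
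\[
\bigl(1-v_n(1-1/t_n)^d\bigr)^n\le e^{d-t_n}.
\]
Thus $\P(H_n)=O(h_n)$ and $\sum_nv_n\P(H_n)<\infty$. Since $\sum_nv_n=\infty$, we have $\liminf_n\P(H_n)=0$.

If $D_n(y)\ge r_n$ and $x_{n+1}\notin B(y,r_n)$, then $H_{n+1}$ occurs. Hence
\[
\P(H_n\setminus H_{n+1})\le v_n\P(H_n).
\]
By the Borel--Cantelli lemma, almost surely either $H_n$ occurs for all large $n$, or it fails for all large $n$. The first alternative has probability at most $\liminf_n\P(H_n)=0$, and the second one implies $U=\T^d$.

Assume now that \eqref{criterion} fails. We will show that, for every open ball $O\subset\T^d$,
\begin{equation}\label{holes}
\P\Bigl(\sup_{y\in O}D_n(y)>r_n\text{ for infinitely many }n\Bigr)>0.
\end{equation}
By the zero-one law, this probability is then $1$. Letting $O$ run through a countable base shows that, almost surely, all the compact sets $U_m^*$ have empty interior. So $U$ is meagre, and $U\ne\T^d$ by Baire's theorem.

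If $\liminf_nt_n<\infty$, then \eqref{holes} follows from $\limsup_n(1-v_n)^n>0$. We may therefore assume that $t_n\to\infty$ and $\sum_nv_nh_n=\infty$. Below, $C$ and the constants implied by $\asymp$ depend only on $O$ and the norm.

The indices with $t_n>3\log n$ make a finite contribution to the series. Let $\mathcal N$ be the set of all sufficiently large $n$ with $t_n\le3\log n$. In particular, $n\ge3$ and $t_n\ge1$ for $n\in\mathcal N$. Partition $\N$ into consecutive intervals $I_1,I_2,\dots$ with $1\le\sum_{n\in I_j}v_n\le2$. Whenever $I_j$ meets $\mathcal N$, choose $m_j\in I_j\cap\mathcal N$ maximising $h_n$. From now on, we use only such indices $j$. Then
\begin{equation}\label{blocks}
\sum_jh_{m_j}=\infty\quad\text{and}\quad
\sum_{m_i<n\le m_j}v_n\ge j-i-1\text{ for }i\le j.
\end{equation}
For $n\in\mathcal N$, let $Y_n$ be a maximal $\delta_n$-separated subset of $O$, and put
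\[
X_n=\#\{y\in Y_n\mid D_n(y)>r_n\}.
\]
We have $\#Y_n\asymp\delta_n^{-d}$, and $nv_n^2$ is bounded on $\mathcal N$. Hence $\E X_n\asymp h_n$. We claim that, for $m=m_i\le n=m_j$,
\begin{equation}\label{pairs}
\E(X_mX_n)\le Ch_mh_n+C\sqrt{h_mh_n}\,e^{-(j-i)/36}.
\end{equation}

Let $y\in Y_m$, $y'\in Y_n$, $B=B(y,r_m)$ and $B'=B(y',r_n)$. Then
\begin{equation}\label{pairprob}
\P\bigl(D_m(y)>r_m,\ D_n(y')>r_n\bigr)\le
\exp\bigl(-t_m-t_n+m\L(B\cap B')\bigr).
\end{equation}
So the pairs with $\rho(y,y')>2r_m$ contribute at most $Ch_mh_n$. We call the other pairs close. There are at most $Ct_m^d\,\#Y_n\le Cv_m\,\#Y_m\,\#Y_n$ of them.

Suppose that $n\ge10m$. Then
\[
m\L(B\cap B')\le\frac{3m\log n}n\le\frac3{10}\log(10m).
\]
Since $v_m\le3m^{-1}\log m$, the close pairs also contribute at most $Ch_mh_n$.

Suppose that $n<10m$. The exponent in \eqref{pairprob} equals
\[
-\tfrac12\bigl(t_m+t_n+(n-m)v_n+m\L(B\triangle B')\bigr).
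\]
Clearly, $\L(B\triangle B')\ge v_m-v_n$. For a close pair, we also have
\[
\L(B\triangle B')\ge\L\bigl(B\setminus B(y',r_m)\bigr)\ge
v_m\frac{\rho(y,y')}{2r_m}.
\]
Indeed, lift the balls to $\R^d$ and integrate over the chords of $B$ parallel to $y'-y$. A chord of length $\ell\le2r_m$ has a part of length $\min\{\ell,\rho(y,y')\}\ge\ell\rho(y,y')/(2r_m)$ outside $B(y',r_m)$. Furthermore, by \eqref{blocks},
\[
j-i-1\le(n-m)v_m\le(n-m)v_n+9m(v_m-v_n).
\]
Averaging the two lower bounds for $\L(B\triangle B')$, we see that the exponent is at most
\[
-\frac{t_m+t_n}2-\frac{j-i-1}{36}-\frac{\rho(y,y')}{8\delta_m}.
\]
As $Y_m$ is $\delta_m$-separated, $\sum_{y\in Y_m}e^{-\rho(y,y')/(8\delta_m)}\le C$ for every $y'$. Since $\#Y_n\asymp n^dv_n^{d-1}$, we have $\#Y_n\le C\,\#Y_m$, and so $\#Y_n\le C(\#Y_m\,\#Y_n)^{1/2}$. Summing over the close pairs gives the second term in \eqref{pairs}, and the claim is proved.

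Let $Z_J=\sum_{j\le J}X_{m_j}$. By \eqref{blocks}, $\E Z_J\to\infty$. By \eqref{pairs} and the inequality $2\sqrt{h_mh_n}\le h_m+h_n$,
\[
\E(Z_J^2)\le C(\E Z_J)^2+C\,\E Z_J.
\]
The Paley--Zygmund inequality shows that $\P(Z_J\ge\frac12\E Z_J)$ is bounded away from zero for large $J$. Hence $\sum_jX_{m_j}=\infty$ with positive probability, which implies \eqref{holes}.
\end{proof}

\subsection{Countable covering sets}
The set $U$ always contains the points $x_n$. By \cite{HLW,KLP}, it is almost surely countable if $\sum_nnv_n<\infty$. The exact condition is weaker.

\begin{theorem}\label{countable}
If $\sum_nv_n<\infty$, then $U=\{x_n\mid n\in\N\}$ almost surely. If $\sum_nv_n=\infty$, then $U$ almost surely contains a non-empty perfect set.
\end{theorem}

\begin{proof}
Suppose that $y\in U$ is not one of the points $x_n$. Then $D_n(y)$ is positive and tends to zero, so it decreases strictly at infinitely many indices $k_0<k_1<\cdots$. After discarding finitely many of them, we have
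\[
\rho(y,x_{k_i})<\rho(y,x_{k_{i-1}})=D_{k_i-1}(y)<r_{k_i-1}
\]
for all $i\ge1$. Hence $\rho(x_{k_{i-1}},x_{k_i})\le2r_{k_i-1}$. For a fixed $k_0$, the expected number of sequences $k_0<\dots<k_\ell$ with the latter property is at most
\[
\sum_{k_0<k_1<\dots<k_\ell}\ \prod_{i=1}^\ell2^dv_{k_i-1}
\le\frac1{\ell!}\Bigl(2^d\sum_{n=1}^\infty v_n\Bigr)^\ell.
\]
If the series converges, this tends to zero as $\ell\to\infty$. So almost surely there is no infinite sequence of this kind, and the first claim follows.

Suppose that the series diverges. It still diverges when the radii are halved, so it suffices to find a perfect subset of $U_1^*$. By the Borel--Cantelli lemma, almost surely, for every $n$ there are infinitely many $k>n$ with $0<\rho(x_k,x_n)<r_k$.

Call $n$ good if $D_j(x_n)<r_j$ for all $j<n$. Then $1$ is good, and $x_n\in U_1^*$ for every good $n$. Let $n$ be good, and let $k$ be a large index as above. By continuity, $D_j(x_k)<r_j$ for $j<n$. For $n\le j<k$, we have $D_j(x_k)\le\rho(x_k,x_n)<r_j$. Thus $k$ is good. The points with good indices therefore form a set without isolated points, and its closure is a perfect subset of $U_1^*$.
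\end{proof}

\begin{remark}
a) If $v_n\sim(n\log n)^{-1}$, then $U$ is almost surely uncountable and has Hausdorff dimension zero.

b) In Theorem~\ref{critical}, we have not decided whether $U$ hits a set $F$ with $\dimh F=\alpha$. When $\ua<\oa$, Theorem~\ref{intersection} still determines $\dimh(U\cap F)$ whenever $\dimh F=\dimp F$, but it gives only bounds for other sets $F$ and for $\dimp U$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN} O. Barndorff-Nielsen, \emph{On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables}, Math. Scand. 9 (1961), 383--394.

\bibitem{BNK} E. Ben-Naim and P. L. Krapivsky, \emph{Statistics of superior records}, Phys. Rev. E 88 (2013), 022145.

\bibitem{BK} J. van den Berg and H. Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. 22 (1985), 556--569.

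\bibitem{BL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems 36 (2016), 1--22.

\bibitem{Ca} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, 1967.

\bibitem{Deh} P. Deheuvels, \emph{Strong limiting bounds for maximal uniform spacings}, Ann. Probab. 10 (1982), 1058--1065.

\bibitem{Dev} L. Devroye, \emph{Laws of the iterated logarithm for order statistics of uniform spacings}, Ann. Probab. 9 (1981), 860--867.

\bibitem{Du} A. Durand, \emph{On randomly placed arcs on the circle}, in Recent developments in fractals and related fields, Birkh\"auser, 2010, 343--351.

\bibitem{Dv} A. Dvoretzky, \emph{On covering a circle by randomly placed arcs}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 199--203.

\bibitem{Fa} K. Falconer, \emph{Fractal geometry}, 2nd ed., Wiley, 2003.

\bibitem{FW} A.-H. Fan and J. Wu, \emph{On the covering by small random intervals}, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004), 125--131.

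\bibitem{Har} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{Haw} J. Hawkes, \emph{Trees generated by a simple branching process}, J. London Math. Soc. (2) 24 (1981), 373--384.

\bibitem{HLW} Z.-N. Hu, B. Li and Y. Wang, \emph{A note on uniform random covering problems in metric spaces}, arXiv:2603.00499.

\bibitem{Ja} S. Janson, \emph{Maximal spacings in several dimensions}, Ann. Probab. 15 (1987), 274--280.

\bibitem{JJKLSX} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li, V. Suomala and Y. Xiao, \emph{Hitting probabilities of random covering sets in tori and metric spaces}, Electron. J. Probab. 22 (2017), paper no. 1.

\bibitem{Ka} D. Karagulyan, \emph{Certain results on uniform circle random covering problems}, arXiv:2501.14962.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, \emph{Limsup random fractals}, Electron. J. Probab. 5 (2000).

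\bibitem{KL} D. H. Kim and L. Liao, \emph{Dirichlet uniformly well-approximated numbers}, Int. Math. Res. Not. IMRN (2019), 7691--7732.

\bibitem{Kl} M. J. Klass, \emph{The Robbins--Siegmund series criterion for partial maxima}, Ann. Probab. 13 (1985), 1369--1370.

\bibitem{KLP} H. Koivusalo, L. Liao and T. Persson, \emph{Uniform random covering problems}, Int. Math. Res. Not. IMRN (2023), 455--481.

\bibitem{LSX} B. Li, N.-R. Shieh and Y. Xiao, \emph{Hitting probabilities of the random covering sets}, Contemp. Math. 601 (2013), 307--323.

\bibitem{Ly} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18 (1990), 931--958.

\bibitem{Ru} L. Russo, \emph{On the critical percolation probabilities}, Z. Wahrsch. Verw. Gebiete 56 (1981), 229--237.

\bibitem{Sh} L. A. Shepp, \emph{Covering the circle with random arcs}, Israel J. Math. 11 (1972), 328--345.

\bibitem{Zh} Y. Zhou, \emph{The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori}, arXiv:2609.02156.

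\end{thebibliography}

\end{document}
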